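\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Exa}[Def]{Examples}
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}

\def\IN{\mathbb N}\def\IR{\mathbb R}\def\IC{\mathbb C}\def\IZ{\mathbb Z}\def\IH{\mathbb H}
\def\I{\mathcal I}\def\J{\mathcal J}\def\K{\mathcal K}\def\T{\mathsf T}
\def\Ga{\Gamma}\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pen}{Pen}

\title{Relative higher index theory beyond fibred coarse embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

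\begin{document}

\begin{abstract}
In this paper, we study the relative coarse assembly maps of Guo, Wang and Zhang, which are isomorphisms in the presence of a relative fibred coarse embedding into Hilbert space. Such an embedding consists of uniformly controlled embeddings of large distant balls, together with isometric transition maps. We prove that the reduced and the maximal relative assembly maps are injective without any transition maps. Here Hilbert space may be replaced by a Banach space with Property (H) or by Hadamard manifolds. We also prove that the maximal map remains an isomorphism when the control is only piecewise uniform. As an application, the coarse Novikov conjecture holds for every space of bounded geometry whose limit spaces coarsely embed into Hilbert space with common control, and for finite products of such spaces. Common control cannot be omitted: we construct a space which violates the conjecture although all of its limit spaces have asymptotic dimension at most two.
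\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complete spin manifold, uniformly positive scalar curvature forces the higher index of the Dirac operator to vanish in the $K$-theory of the Roe algebra. If positivity is assumed only away from a subset $Y$, then the obstruction lives in a quotient of the Roe algebra. To compute it, L.~Guo, Q.~Wang and C.~Zhang \cite{GWZ25} attached to a metric space $X$ with bounded geometry and a subspace $Y$ the \emph{relative coarse assembly maps}
\[
\mu_{Y,\infty}\colon KX_*(X,Y)\to K_*(C^*_{Y,\infty}(X)),\qquad
\mu_{\max,Y,\infty}\colon KX_*(X,Y)\to K_*(C^*_{\max,Y,\infty}(X)).
\]
The \emph{(maximal) relative coarse Baum-Connes conjecture} predicts that the corresponding map is bijective, and the \emph{(maximal) relative coarse Novikov conjecture} that it is injective. Their main theorem extends work of Chen, Wang and Yu \cite{CWY13} and Finn-Sell \cite{FS14}.

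\begin{Thm}[{\cite[Theorem E]{GWZ25}}]\label{thm:GWZ}
If $X$ has a relative fibred coarse embedding into Hilbert space with respect to $Y$, then $\mu_{Y,\infty}$ and $\mu_{\max,Y,\infty}$ are isomorphisms.
\end{Thm}

They also proved injectivity for relative fibred coarse embeddings into $\ell^p$-spaces and Hadamard manifolds, when $X$ is sparse with respect to $Y$. Guo, Luo and Wang \cite{GLW26} removed the sparseness assumption, and obtained the coarse Novikov conjecture for finite products of spaces with fibred coarse embeddings into these targets. Guo, Li and Wang \cite{GLiW25} obtained both isomorphisms when the whole of $X$ coarsely embeds into an $\ell^p$-space. Some hypothesis is needed, since the coarse Novikov conjecture and its maximal version have recently been disproved \cite{OAI26a,OAI26b}.

A relative fibred coarse embedding has two ingredients. The first is \emph{uniform control}: large balls far from $Y$ embed into the target with one pair of control functions. The second is \emph{compatibility}: these embeddings are related on overlaps by isometries of the target. Compatibility is what allows one to build a twisted Roe algebra. It is also present, in the form of a single kernel, in Willett's asymptotic embeddings \cite{Wil15}. Our main result is that injectivity does not need it.

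\begin{Main}[Theorem \ref{thm:inj}]\label{thm:A}
Let $X$ be a metric space with bounded geometry, $Y\subseteq X$, and let $\rho_\pm$ be non-decreasing functions tending to infinity. Suppose that for every $R$ there is $S$ such that each ball $B(x,R)$ with $d(x,Y)>S$ admits a map $f$ to Hilbert space with
\[
\rho_-(d(y,z))\le \dist(f(y),f(z))\le\rho_+(d(y,z)).
\]
Then $\mu_{Y,\infty}$ and $\mu_{\max,Y,\infty}$ are injective.

The same holds if Hilbert space is replaced by a Banach space with Property (H), such as $\ell^p$ for $1\le p<\infty$, or by Hadamard manifolds which may vary with the ball. It also holds for finitely iterated extensions of such spaces, in the sense of Definition \ref{def:local}.
\end{Main}

We call the pairs covered by this theorem \emph{locally embeddable}. They include all pairs with a relative fibred coarse embedding into the above targets, and the FCE-by-FCE spaces of \cite{DGWY25}. For box spaces, where a group is available, injectivity theorems that do not use fibred embeddings go back to \cite{GWY08,OOY09}. By \cite[Theorem D]{GWZ25}, Theorem \ref{thm:A} has a geometric consequence. Let $M$ be a complete, uniformly contractible manifold with bounded geometry, and let $Y\subseteq M$ not be coarsely dense. If $(M,Y)$ is locally embeddable, then the scalar curvature is not uniformly positive outside any $\Pen(Y,S)$.

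For the maximal map one may instead keep compatibility and give up uniform control. In a \emph{piecewise fibred embeddable} pair (Definition \ref{def:piecewise}), the fibred embeddings are given only on a possibly infinite succession of pieces, each with its own control functions. We deduce the following strengthening of the maximal half of Theorem \ref{thm:GWZ} from that theorem itself.

\begin{Main}[Section \ref{sec:piecewise}]\label{thm:B}
If $(X,Y)$ is piecewise fibred embeddable, then $\mu_{\max,Y,\infty}$ is an isomorphism. In this case the maximal coarse Baum-Connes conjecture holds for $X$ if and only if it holds for $Y$.
\end{Main}

Theorem \ref{thm:A} also has a global consequence, which contains the main theorem of \cite{GLW26}.

\begin{Main}[Section \ref{sec:products}]\label{thm:C}
Let $X_1,\dots,X_n$ be metric spaces with bounded geometry, each locally embeddable relative to a point. Then the coarse Novikov conjecture and its maximal version hold for $X_1\times\dots\times X_n$. In particular, they hold for every space with bounded geometry whose limit spaces coarsely embed into Hilbert space with common control functions.
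\end{Main}

It is natural to ask whether embeddability of each individual limit space would suffice, and whether relative injectivity always passes to global injectivity when $Y$ is well behaved. Both answers are negative.

\begin{Main}[Section \ref{sec:examples}]\label{thm:D}
There are spaces $X$ and $X'$ with bounded geometry which satisfy the maximal coarse Baum-Connes conjecture, whose reduced coarse assembly maps are not rationally injective, and which have the following properties.
\begin{itemize}
\item[(1)] $X$ has a relative fibred coarse embedding into Hilbert space with respect to a subspace isometric to $\IZ$.
\item[(2)] Every limit space of $X'$ has asymptotic dimension at most $2$. The pair $(X',\{pt\})$ is piecewise fibred embeddable, and it violates the relative coarse Novikov conjecture.
\end{itemize}
\end{Main}

Thus sparseness can be removed from part (1) of \cite[Theorem H]{GWZ25}, by Theorem \ref{thm:B}, but not from part (2). The mechanism behind Theorem \ref{thm:D}, namely averaging over twisted expander fibres above a filling of a cycle, is that of \cite{OAI26a}, with an antecedent in \cite{HLS02}. What is new is the realization with the additional properties listed.

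Neither weakening of the hypothesis of Theorem \ref{thm:GWZ} can retain its whole conclusion. By Theorem \ref{thm:D}, reduced injectivity can fail in the setting of Theorem \ref{thm:B}. Maximal surjectivity can fail in the setting of Theorem \ref{thm:A} (Remark \ref{rem:T}). We do not know whether $\mu_{Y,\infty}$ is surjective in the setting of Theorem \ref{thm:A}. For box spaces this is a case of the Baum-Connes conjecture with coefficients for the underlying group \cite{FSW14}, which may be $SL_3(\IZ)$.

The proof of Theorem \ref{thm:A} uses no twisted algebras. A class with zero index pairs trivially with almost flat families of unitaries, as in \cite{CGM90}. Poincar\'e duality provides a single family which detects all classes at a given Rips scale. We show that this family can be made almost flat after a Bott suspension. Each member of the family is supported in one ball, so only local embeddings are needed, and these are interpolated over the parameter space. The essential point is that the estimates do not depend on the number of embeddings being interpolated. This use of convexity is inspired by \cite{Hig00,STY02,KY12}, and our local Bott elements are those of \cite{KY12,SW07}.

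The paper is organized as follows. In Section 2, we recall the relative assembly maps and construct the detecting family. In Section 3, we introduce local embeddability and prove Theorem \ref{thm:A}. In Section 4, we prove Theorem \ref{thm:B}. In Section 5, we turn to the global conjectures and prove Theorems \ref{thm:C} and \ref{thm:D}.

\section{Quotients of Roe algebras and relative $K$-homology}

\subsection{Relative coarse assembly maps}

Throughout, $(X,d)$ is a countable metric space with bounded geometry, and $Y_S=\Pen(Y,S)$. The Rips complex $P_m=P_m(X)$ is the space of probability measures $\zeta$ on $X$ with $\diam\supp\zeta\le m$. Fix a Borel partition $(P^x)_{x\in X}$ of $P_m$ such that $x\in P^x\subseteq\{\zeta\mid x\in\supp\zeta\}$. For $B\subseteq X$, let $\chi_B$ be the characteristic function of $\bigcup_{x\in B}P^x$. Elements of the Roe algebra $C^*(P_m)$ then become $X$-by-$X$ matrices. We refer to \cite{WY20} for Roe algebras and the localization algebra $C^*_L(P_m)$.

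The \emph{ghostly ideal} $I_G(Y)$ consists of those $T\in C^*(P_m)$ for which $\|T(x,y)\|\to0$ uniformly as $d(x,Y)\to\infty$. Approximating $T$ by operators of finite propagation, we see that for $T\in I_G(Y)$ and fixed $R$,
\begin{equation}\label{eq:ghost}
\lim_{S\to\infty}\ \sup\{\|T\chi_B\|\mid \diam B\le R,\ B\cap Y_S=\emptyset\}=0.
\end{equation}
The convergence is uniform on compact subsets of $I_G(Y)$. The relative Roe algebra is $C^*_{Y,\infty}(P_m)=C^*(P_m)/I_G(Y)$. Its maximal version is the quotient of $C^*_{\max}(P_m)$ by the closure of the finite propagation operators supported in some $Y_S\times Y_S$. The $K$-theory of these algebras does not depend on $m$.

For a locally compact space $O$, write $K_*(O)=KK_*(C_0(O),\IC)$. Put $O_{m,S}=P_m\setminus P_m(Y_S)$. Let $J_{m,S}\subseteq C^*_L(P_m)$ be the closure of the set of paths $g$ such that $g(t)$ is supported within distance $\epsilon_t$ of $P_m(Y_S)$, for some bounded function $\epsilon_t\to0$. This is an ideal. Product with the asymptotic morphism $g\otimes f\mapsto g(t)f$, where $f\in C_0(O_{m,S})$, gives an isomorphism
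\begin{equation}\label{eq:loc}
K_*(C^*_L(P_m)/J_{m,S})\cong K_*(O_{m,S}).
\end{equation}
This is the localization description of $K$-homology \cite{Yu97,QR10,DWW18}, combined with the five lemma. By \cite[Lemma 3.2]{GWZ25} and the discussion preceding it, the common domain of the two relative assembly maps is
\[
KX_*(X,Y)=\varinjlim_{m,S}K_*(O_{m,S}).
\]
Both maps are induced by evaluation at $t=0$. For $Y=\emptyset$ they are the usual coarse assembly maps. Since $\mu_{Y,\infty}$ factors through $\mu_{\max,Y,\infty}$, injectivity of the former implies injectivity of the latter.

\subsection{Slant products and Poincar\'e duality}

Let $W$ be a second countable manifold, and let $O=O_{m,S}$. A \emph{family on $O$ over $W$} is a continuous map $b\colon W\times P_m\to U(n)$ such that, locally uniformly in $w$, the function $b_w=b(w,\cdot)$ equals $1$ outside a compact subset of $O$. It defines a class in $RKK_1(W;\IC,C_0(O))$. Its Kasparov product with $\alpha\in K_*(O)$ is the \emph{slant product} $b/\alpha\in RK^{*+1}(W)$, an element of representable $K$-theory. The slant product is homotopy invariant, natural for proper maps and open inclusions, and compatible with external products.

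The isomorphism \eqref{eq:loc} gives an explicit formula. Let $\alpha$ be even, and write $\alpha=[\bar q]-[e]$, where $\bar q$ is a projection over the unitization of $C^*_L(P_m)/J_{m,S}$ with scalar part $e$. Lift $\bar q$ to a path $(q_t)_{t\ge0}$, and set
\begin{equation}\label{eq:slant}
U_t(w)=\big(1+q_t(b_w-1)\big)\big(1+e(b_w^*-1)\big).
\end{equation}
Here $q_t$ and $b_w$ act on different matrix factors. The second factor is unitary. Moreover $U_t(w)-1=(q_t-e)(b_w-1)(1+e(b_w^*-1))$ is compact. The class $b/\alpha$ in $RK^1(W)=[W,GL(\K)]$ is represented by $w\mapsto U_{t(w)}(w)$, for any sufficiently large continuous function $t(w)$. Odd classes are treated by suspension, which adds a parameter ranging over a circle.

\begin{Lem}\label{lem:duality}
For all $m$ and $S$, there are a manifold $W$, a continuous map $\varrho\colon W\to O_{m,S}$, and a family $\theta$ on $O_{m,S}$ over $W$ such that:
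\begin{itemize}
\item[(1)] $\theta(w,\zeta)=1$ unless $\supp\zeta$ meets $\supp\varrho(w)$;
\item[(2)] the map $\alpha\mapsto\theta/\alpha$ is injective on $K_*(O_{m,S})$.
\end{itemize}
\end{Lem}

\begin{proof}
The complex $P_m$ is countable, locally finite and finite-dimensional. We may therefore regard it as a closed subset of $\IR^N$, with $N$ odd. Choose a closed neighbourhood $\mathcal N$ and a retraction $\varrho_0\colon\mathcal N\to P_m$ which moves points by at most $1$. By Sard's theorem, there is a bounded smooth function $h_0$ on $\IR^N$ which is positive on $P_m$, is negative outside $\mathcal N$, and has $0$ as a regular value. Then
\[
M=\{(u,s)\in\IR^{N+1}\mid s^2=h_0(u)\}
\]
is a two-sided hypersurface without boundary, hence a spin manifold. The maps $i(u)=(u,\sqrt{h_0(u)})$ from $P_m$ to $M$ and $\varrho(u,s)=\varrho_0(u)$ from $M$ to $P_m$ are proper, and $\varrho i=\mathrm{id}$. Put $W=\varrho^{-1}(O_{m,S})$. Then $i_*\colon K_*(O_{m,S})\to K_*(W)$ is injective.

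We use Poincar\'e duality for the spin manifold $W$ \cite[Theorem 4.9]{Kas88}. It says that slant product with the Thom class $\Theta$ of the diagonal is an isomorphism $K_*(W)\to RK^{*+1}(W)$. The spinor bundle is a summand of a trivial bundle. So $\Theta$ is represented by a map $W\times W\to U(n)$ which equals $1$ outside a closed tubular neighbourhood of the diagonal, proper over $W$. Take this neighbourhood inside the open set of pairs $(w,w')$ for which $\supp\varrho(w)$ meets $\supp\varrho(w')$. Define $\theta(w,\zeta)=\Theta(w,i(\zeta))$ for $\zeta\in O_{m,S}$, and $\theta(w,\zeta)=1$ otherwise. Then (1) holds, and (2) follows from $\theta/\alpha=\Theta/i_*\alpha$.
\end{proof}

\section{Local coarse embeddings}

\subsection{Locally embeddable pairs}

Recall the definition of \emph{Property (H)} for a real Banach space $V$ \cite{KY12}. It requires increasing sequences of finite-dimensional subspaces $V_n\subseteq V$ with dense union, and $E_n$ in a Hilbert space. It further requires a uniformly continuous map $\psi$ between the unit spheres of $\bigcup V_n$ and $\bigcup E_n$, which restricts to a homeomorphism between the unit spheres of $V_n$ and $E_n$ for each $n$. The Mazur map shows that $\ell^p$ has this property for $1\le p<\infty$. By \emph{control functions} we mean non-decreasing functions $\rho_\pm\colon\IR_+\to\IR_+$ tending to infinity.

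\begin{Def}\label{def:local}
The pair $(X,Y)$ is \emph{locally embeddable} if there are pseudometrics $0=d_0,d_1,\dots,d_k=d$ on $X$ with the following property. For each $1\le j\le k$ and $L\ge0$, there are a Banach space $V$ with Property (H) and control functions $\rho_\pm$ such that, for every $R$, there is $S$ for which every subset $A\subseteq X\setminus Y_S$ of $d$-diameter at most $R$ and $d_{j-1}$-diameter at most $L$ admits a map $f$, to $V$ or to some Hadamard manifold, with
\begin{equation}\label{eq:control}
\rho_-(d_j(x,y))\le\dist(f(x),f(y))\le\rho_+(d(x,y))\qquad(x,y\in A).
\end{equation}
\end{Def}

The case $k=1$ is the condition on balls in Theorem \ref{thm:A}. In general one should think of a tower of $k$ fibrations, each having locally embeddable fibres.

\begin{Exa}\label{exa:local}
(1) A relative fibred coarse embedding into a Hilbert space, an $\ell^p$-space or a Hadamard manifold gives a locally embeddable pair with $k=1$. One simply forgets the transition maps.

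(2) After rounding up, we may assume that $d$ is integer-valued. A \emph{limit space} of $X$ is a pointed ultralimit of $(X,x_i)$, where $x_i\to\infty$ \cite{SpW17}. There are only finitely many isometry types of $R$-balls. Hence every $R$-ball centred outside some finite set occurs in a limit space. If the limit spaces coarsely embed into Hilbert space with common control functions, then $(X,\{pt\})$ is therefore locally embeddable. This applies to any coarse disjoint union of finite graphs of bounded degree whose balls of radius $r_n\to\infty$ have uniformly finite asymptotic dimension. It also applies to box spaces of $SL_3(\IZ)$, which have no fibred coarse embedding into Hilbert space \cite{CWW13}.

(3) Let $1\to N_n\to G_n\to Q_n\to1$ be extensions of finite groups with generating sets of bounded size. Suppose that $\bigsqcup N_n$, with the induced metrics, and $\bigsqcup Q_n$ have fibred coarse embeddings into Hilbert space, as in \cite{DGWY25}. Let $d_1$ be the pullback to $\bigsqcup G_n$ of the metric of $\bigsqcup Q_n$. A subset of $G_n$ of $d_1$-diameter at most $L$ lies within distance $L$ of a coset of $N_n$. Thus $(\bigsqcup G_n,\{pt\})$ is locally embeddable with $k=2$.
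\end{Exa}

\begin{Thm}\label{thm:inj}
If $(X,Y)$ is locally embeddable, then $\mu_{Y,\infty}$ and $\mu_{\max,Y,\infty}$ are injective.
\end{Thm}

\subsection{Bott charts}

We first replace embeddings by data that can be interpolated. Let $d'$ be a pseudometric on $X$, and let $r,\eps,D>0$.

\begin{Def}
An \emph{$(r,\eps,D)$-chart for $d'$} on a finite set $A\subseteq X$ consists of an even-dimensional Euclidean space $E$ and continuous maps $\Phi,c_x\colon E\to E$, for $x\in A$. The map $\Phi$ is required to be positively homogeneous, to vanish only at $0$, and to have degree $\pm1$. The maps $c_x$ are required to satisfy:
\begin{itemize}
\item[(C1)] $|c_x(v)-\Phi(v)|=o(|v|)$ as $|v|\to\infty$;
\item[(C2)] $|c_x(v)-c_y(v)|^2\le\eps^2(1+|c_x(v)|^2)$ for all $v$, if $d(x,y)\le r$;
\item[(C3)] $|c_x(v)|^2+|c_y(v)|^2\ge20$ for all $v$, if $d'(x,y)>D$.
\end{itemize}
\end{Def}

The parity of $\dim E$ can always be corrected by taking the direct sum with $\mathrm{id}_{\IR}$.

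\begin{Lem}\label{lem:chart}
Given $V$, $\rho_\pm$, $r$ and $\eps$, there is $D$ with the following property. Every finite set $A$ which admits a map $f$ as in \eqref{eq:control} has an $(r,\eps,D)$-chart for $d_j$.
\end{Lem}

\begin{proof}
Suppose first that $f$ takes values in $V$. Moving $f$ by at most $1$, we may assume that $f(A)\subseteq V_n$. Put $\Phi(v)=\|v\|\psi(v/\|v\|)$ and $\Phi(0)=0$. For every $\kappa>0$ there is $M_\kappa$, independent of $n$, such that
\begin{equation}\label{eq:H}
|\Phi(v)-\Phi(v')|\le\kappa\|v\|+M_\kappa\|v-v'\|.
\end{equation}
Indeed, by uniform continuity there is $\tau>0$ such that the left side is at most $\kappa\|v\|+\|v-v'\|$ when $\|v-v'\|\le\tau\|v\|$. In the remaining case it is at most $\|v\|+\|v'\|\le(1+2/\tau)\|v-v'\|$.

Identify $V_n$ linearly with $E=E_n$, and set $c_x(v)=\Phi(v-\lambda f(x))$, where $\lambda>0$. Then \eqref{eq:H} gives (C1). Since $|c_x(v)|=\|v-\lambda f(x)\|$, it also gives (C2), provided that $\lambda M_{\eps/2}(\rho_+(r)+2)\le\eps/2$. Finally,
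\[
|c_x(v)|+|c_y(v)|\ge\lambda\big(\rho_-(d_j(x,y))-2\big).
\]
So (C3) holds if $\lambda(\rho_-(D)-2)\ge7$.

Now let $f$ take values in a Hadamard manifold. Multiply its distances by $\lambda$, where $\lambda\rho_+(r)\le\eps$. Fix a point $o$, let $E$ be the tangent space at $o$, and let $\Phi=\mathrm{id}$. Let $\Pi_v$ denote parallel transport from $\exp_ov$ to $o$ along the geodesic, and put
\[
c_x(v)=-\Pi_v\log_{\exp_ov}f(x).
\]
The logarithm at any point is $1$-Lipschitz, and $-\Pi_v\log_{\exp_ov}o=v$. This gives (C1) and (C2). Since $|c_x(v)|=\dist(\exp_ov,f(x))$, we obtain (C3) as before. A sufficiently small $\lambda$ and a sufficiently large $D$ serve in both cases.
\end{proof}

A \emph{moving set} over a manifold $W$ assigns to each $w\in W$ a finite set $B_w\subseteq X$ of uniformly bounded cardinality, in such a way that $B_{w'}\subseteq B_w$ for all $w'$ near $w$. The next lemma replaces the transition maps. Note that $\eps$ and $D$ are preserved, however large $\dim W$ is.

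\begin{Lem}\label{lem:patch}
Let $(B_w)$ be a moving set over $W$, and suppose that every $B_w$ has an $(r,\eps,D)$-chart for $d'$. Then there are $E$, $\Phi$, and continuous maps $c_x\colon W\times E\to E$, for $x\in X$, such that $(E,\Phi,(c_x(w,\cdot))_{x\in B_w})$ is such a chart for every $w$. Moreover, \textup{(C1)} holds uniformly in $w\in W$ and $x\in X$.
\end{Lem}

\begin{proof}
The definition of a chart involves only the two relations $d\le r$ and $d'>D$ on the underlying set. Since the cardinalities are bounded, we may choose the charts on the sets $B_w$ from a finite list, up to relabelling. We extend each chart to $X$ by putting $c_x=\Phi$ outside its underlying set. For every $\kappa>0$ there is then $M_\kappa$ such that all chosen charts satisfy
\begin{equation}\label{eq:unif}
|c_x(v)-\Phi(v)|\le\kappa|v|+M_\kappa.
\end{equation}

Choose a locally finite open cover $(U_i)$ of $W$ and points $w_i$ such that $B_w\subseteq B_{w_i}$ for $w\in U_i$. Let $(c^i_x)$ be the chosen chart on $B_{w_i}$. Since $W$ is finite-dimensional, we may take the cover to be a finite union of families of pairwise disjoint sets. Splitting these families further, we obtain finitely many colours $\nu$, such that the sets of colour $\nu$ are disjoint and their charts share the same pair $(E_\nu,\Phi_\nu)$. Choose continuous functions $t_i\ge0$ supported in $U_i$ with $\sum t_i^2=1$.

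Put $E=\bigoplus E_\nu$ and $\Phi=\bigoplus\Phi_\nu$. Define the $\nu$-component of $c_x(w,v)$ to be
\[
t_i(w)\,c^i_x\big(v_\nu/t_i(w)\big)
\]
if $t_i(w)>0$ for an index $i$ of colour $\nu$, and $\Phi_\nu(v_\nu)$ if there is no such index. By \eqref{eq:unif} and homogeneity, this component differs from $\Phi_\nu(v_\nu)$ by at most $\kappa|v_\nu|+M_\kappa t_i(w)$, for every $\kappa$. This proves continuity where $t_i$ vanishes. It also proves \eqref{eq:unif} for the new maps, uniformly in $w$ and $x$. For $x,y\in B_w$, multiply the inequality (C2) or (C3) for the $i$-th chart by $t_i(w)^2$ and sum over $i$. Since $\sum t_i^2=1$, this gives the same inequality for the new maps.
\end{proof}

\subsection{Almost flat families}

The analytic input is the following lemma. Here $r$ and $\eta$ are chosen before $R$.

\begin{Lem}\label{lem:flat}
Let $\alpha\in K_*(O_{m,S})$ satisfy $\mu_{Y,\infty}(\alpha)=0$. There are $r>m$ and $\eta>0$ with the following property. For every $R$ there is $S_1\ge S$ such that $b/\alpha=0$ for every family $b$ on $O_{m,S}$ which satisfies, for each $w$:
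\begin{itemize}
\item[(a)] there is a set $B\subseteq X\setminus Y_{S_1}$ of diameter at most $2R$ such that $b(w,\zeta)=1$ unless $\supp\zeta\subseteq B$;
\item[(b)] $\|b(w,\zeta)-b(w,\zeta')\|\le\eta$ whenever $\diam(\supp\zeta\cup\supp\zeta')\le r$.
\end{itemize}
\end{Lem}

\begin{proof}
Let $\alpha=[\bar q]-[e]$ be even. The odd case is identical, since the estimates below are uniform over an additional compact parameter. After stabilizing, the value of $\bar q$ at $0$ is homotopic to $e$ through projections over the unitization of $C^*_{Y,\infty}(P_m)$ with scalar part $e$. Lift $\bar q$ and this homotopy, and apply functional calculus. We obtain a norm-continuous path $(q_t)_{t\ge-1}$ with scalar part $e$ such that:
\begin{itemize}
\item $0\le q_t\le1$ and $q_{-1}=e$;
\item $(q_t)_{t\ge0}$ lifts $\bar q$;
\item $q_t^2-q_t$ is a matrix over $I_G(Y)$ for $-1\le t\le0$.
\end{itemize}

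There is $r>m$ such that every $q_t$ is within $10^{-2}$ of an operator $q'$ with $q'(x,y)=0$ for $d(x,y)>r$. Let $N_r$ bound the cardinalities of $r$-balls. By (b), the operator $b_w$ is within $\eta$ of $b'=\sum_xb(w,x)\chi_{\{x\}}$. The commutator $[q',b']$ has at most $N_r$ nonzero entries in each row and column, each of norm at most $2\eta$. Hence $\|[q_t,b_w]\|\le2\cdot10^{-2}+4\eta+2N_r\eta$. We choose $\eta$ so that this is at most $1/8$.

Given $R$, choose $S_1\ge S$ such that $\|(q_t^2-q_t)\chi_B\|\le1/8$ for all $t\ge-1$ and all $B$ as in (a). This is possible by \eqref{eq:ghost} for $t\le0$, and by the definition of $J_{m,S}$ for $t\ge0$. Writing $q=q_t$ and $b=b_w$, we have
\[
\big(1+q(b-1)\big)\big(1+q(b^*-1)\big)-1=(q^2-q)\chi_B(2-b-b^*)+q[b,q](b^*-1).
\]
The right side has norm at most $3/4$. The same holds with $b$ and $b^*$ interchanged. Thus the operator $U_t(w)$ in \eqref{eq:slant} is invertible for all $t\ge-1$ and all $w$. It depends continuously on $(t,w)$, lies in $1+\K$, and equals $1$ at $t=-1$. Therefore $w\mapsto U_{t(w)}(w)$ is null-homotopic.
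\end{proof}

We need one more piece of notation. Let $E$ be an even-dimensional Euclidean space, and let $S^E$ be its one-point compactification. Define a map $\sigma$ from $E$ to the unit sphere of $E\oplus\IR$ by $\sigma(v)=(\sin(\pi|v|)\,v/|v|,\cos(\pi|v|))$ for $|v|\le1$, and $\sigma(v)=(0,-1)$ for $|v|\geq 1$. If $\mathrm{cl}$ denotes irreducible Clifford multiplication, then $\beta(v)=\frac12(1+\mathrm{cl}(\sigma(v)))$ is the Bott projection. It is $2$-Lipschitz in every dimension, and it equals a constant $\beta_\infty$ for $|v|\ge1$. For a projection $p$ and a unitary $u$, put
\[
p\wedge u=\big(1+p\otimes(u-1)\big)\big(1+\beta_\infty\otimes(u^*-1)\big).
\]
This unitary represents the external product $([p]-[\beta_\infty])\times[u]$. It is $2$-Lipschitz in $p$, and it equals $1$ if $p=\beta_\infty$ or $u=1$.

\subsection{Injectivity of the relative assembly maps}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
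Let $\alpha\in K_*(O_{m,S})$ satisfy $\mu_{Y,\infty}(\alpha)=0$. We shall find $m'$ and $S'$ such that the image $\alpha'\in K_*(O_{m',S'})$ of $\alpha$ vanishes.

\smallskip
\noindent\emph{Step 1. The constants.}
Take $r$ and $\eta$ from Lemma \ref{lem:flat}, and put $\eps=\min\{1/3,\eta/(12\sqrt k)\}$. Set $D_0=0$. For $j=1,\dots,k$ in turn, apply Definition \ref{def:local} with $L=D_{j-1}$, and let $D_j$ be the resulting constant from Lemma \ref{lem:chart}. Put
\[
m'=\max\{m,D_k\},\qquad R=2m'+m+r+1.
\]
Take $S_1$ as in Lemma \ref{lem:flat}. Enlarge it so that, for each $j$, every subset of $X\setminus Y_{S_1}$ of $d$-diameter at most $2R$ and $d_{j-1}$-diameter at most $D_{j-1}$ has an $(r,\eps,D_j)$-chart for $d_j$. Put $S'=S_1+R+m'$, and take $W,\varrho,\theta$ from Lemma \ref{lem:duality} for $O_{m',S'}$.

Let $h(w,x)$ be the average distance from $x$ to the points of $X$, with respect to the measure $\varrho(w)$. It is continuous in $w$ and $1$-Lipschitz in $x$. Extend it affinely to $h(w,\zeta)$. The sets $B_w=\{x\mid h(w,x)\le R\}$ form a moving set, and they have diameter at most $2R$. They are disjoint from $Y_{S_1}$, because $\supp\varrho(w)\not\subseteq Y_{S'}$. By Lemma \ref{lem:duality}(1), for $\xi\in P_{m'}$,
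\begin{equation}\label{eq:supp}
\theta(w,\xi)\ne1\quad\Longrightarrow\quad h(w,x)\le2m'\ \text{ for all }x\in\supp\xi.
\end{equation}

\smallskip
\noindent\emph{Step 2. The charts.}
Put $W_0=W$ and $B^0=B$. Suppose that $B^{j-1}$ is a moving set over $W_{j-1}$ whose members have $d_{j-1}$-diameter at most $D_{j-1}$ and are contained in the sets $B_w$. Lemma \ref{lem:patch} gives $E_j$, $\Phi_j$, and maps $c^j_x$ on $W_j=W_{j-1}\times E_j$. Let $B^j$ be the moving set over $W_j$ consisting of those $x\in B^{j-1}$ with $|c^j_x|\le3$. By (C3), its members have $d_j$-diameter at most $D_j$.

After $k$ steps, put $E=\bigoplus E_j$, $\Phi=\bigoplus\Phi_j$ and $c_x=(c^1_x,\dots,c^k_x)\colon W\times E\to E$. For $\zeta\in P_m$, put $c_\zeta=\sum_x\zeta(x)c_x$. Condition (C1) holds uniformly in $w$ and $x$. Hence every convex combination of the maps $c_x(w,\cdot)$ and $\Phi$ has norm greater than $1$ outside one fixed ball of $E$. We also have the following estimate.

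\smallskip
$(*)$ \emph{Suppose that $\supp\zeta\subseteq A\subseteq B_w$, that $\diam A\le r$, and that $|c_\zeta(w,v)|\le1$. Then, at $(w,v)$, we have $|c^j_x|\le2$ and $|c^j_x-c^j_y|\le3\eps$ for all $x,y\in A$ and all $j$.}

\smallskip
Indeed, assume inductively that $A\subseteq B^{j-1}$. Then (C2) gives $|c^j_x-c^j_y|\le\eps(1+|c^j_x|)$ for $x,y\in A$. Averaging over $y$ with respect to $\zeta$ gives $|c^j_x|\le1+\eps(1+|c^j_x|)$, so $|c^j_x|\le2$. This proves both estimates for $j$, and shows that $A\subseteq B^j$.

\smallskip
\noindent\emph{Step 3. A homotopy of families.}
Define
\[
\phi_x(w,v)=\big(R-h(w,x)\big)_+\prod_{j=1}^k\big(3-|c^j_x(w,v)|\big)_+ .
\]
If $\phi_x(w,v)>0$, then $x\in B^k_{(w,v)}$, and this set has diameter at most $m'$. So wherever these weights are not all zero, normalizing them gives a point $g(w,v)\in P_{m'}$, which depends continuously on $(w,v)$. Consider the closed set
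\[
\Omega=\{(w,v,\zeta)\in W\times E\times P_m\mid h(w,\zeta)\le2m'+r,\ |c_\zeta(w,v)|\le1\}.
\]
At a point of $\Omega$, we have $h(w,x)<R$ for $x\in\supp\zeta$. By $(*)$, it follows that $g(w,v)$ is defined and $\supp\zeta\subseteq\supp g(w,v)$. For $\tau\in[0,1]$ we may therefore define
\[
b_\tau(w,v,\zeta)=\beta\big(c_\zeta(w,v)\big)\wedge\theta\big(w,(1-\tau)\zeta+\tau g(w,v)\big)\quad\text{on }\Omega,
\]
and $b_\tau=1$ elsewhere. If $b_\tau(w,v,\zeta)\ne1$, then \eqref{eq:supp} gives
\begin{equation}\label{eq:nontriv}
|c_\zeta(w,v)|<1,\qquad h(w,x)\le2m'\ \text{ for all }x\in\supp\zeta.
\end{equation}
In particular $b_\tau=1$ on the boundary of $\Omega$, so $b_\tau$ is continuous. It also equals $1$ when $|v|$ is large, or when $\supp\zeta\not\subseteq B_w$. Thus $(b_\tau)$ is a homotopy of families on $O_{m,S}$ over $W\times S^E$, all of which satisfy condition (a) of Lemma \ref{lem:flat}.

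\smallskip
\noindent\emph{Step 4. The two ends.}
We check that $b_1$ satisfies condition (b). Let $A=\supp\zeta\cup\supp\zeta'$ have diameter at most $r$. By symmetry we may assume that $b_1(w,v,\zeta)\ne1$. By \eqref{eq:nontriv}, we have $h(w,\cdot)\le2m'+r$ on $A$. So $(*)$ applies and gives $|c_\zeta-c_{\zeta'}|\le3\eps\sqrt k$. Moreover,
\[
b_1(w,v,\zeta')=\beta\big(c_{\zeta'}(w,v)\big)\wedge\theta\big(w,g(w,v)\big).
\]
This holds by definition if $|c_{\zeta'}|\le1$, and otherwise both sides equal $1$. The factor $\theta(w,g(w,v))$ is the same for $\zeta$ and $\zeta'$. Hence the two values of $b_1$ differ by at most $12\eps\sqrt k\le\eta$. Lemma \ref{lem:flat} now gives $b_1/\alpha=0$.

At the other end, \eqref{eq:supp} shows that $b_0=\beta(c_\zeta(w,v))\wedge\theta(w,\zeta)$ everywhere. By Step 2, the straight line from $c_\zeta$ to $\Phi$ defines a homotopy of families from $b_0$ to $\beta(\Phi(v))\wedge\theta(w,\zeta)$. Consequently
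\[
0=b_0/\alpha=\deg\Phi\cdot([\beta]-[\beta_\infty])\times(\theta/\alpha')\quad\text{in }RK^*(W\times S^E).
\]
Since $\deg\Phi=\pm1$, Bott periodicity gives $\theta/\alpha'=0$. By Lemma \ref{lem:duality}(2), we conclude that $\alpha'=0$.
\end{proof}

\begin{Rem}
Suppose that the maps between spheres in Property (H) are only assumed to have nonzero degree. The same proof then gives $\deg\Phi\cdot\alpha'=0$. So rational Property (H) yields rational injectivity.
\end{Rem}

\section{Piecewise fibred coarse embeddings}\label{sec:piecewise}

An \emph{ideal} of $X$ is a nonempty family of subsets which is closed under subsets, finite unions and the operations $\Pen(\cdot,S)$. We write $\langle Y\rangle$ for the ideal generated by $Y$.

\begin{Def}\label{def:FCE}
Let $\I$ be an ideal. A subspace $Z\subseteq X$ has a \emph{fibred coarse embedding modulo $\I$} if there are a field $(H_z)_{z\in Z}$ of affine Hilbert spaces, a section $s$, and control functions $\rho_\pm$ with the following property. For every $R$ there are $K\in\I$ and, for each $x\in Z\setminus K$, surjective affine isometries $t_x(z)\colon H_z\to H$, for $z\in B_Z(x,R)$, onto a fixed Hilbert space, such that:
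\begin{itemize}
\item[(1)] the map $z\mapsto t_x(z)s(z)$ has control functions $\rho_\pm$;
\item[(2)] $t_x(z)t_y(z)^{-1}$ does not depend on $z\in B_Z(x,R)\cap B_Z(y,R)$.
\end{itemize}
\end{Def}

For $Z=X$ and $\I=\langle Y\rangle$, this is the hypothesis of Theorem \ref{thm:GWZ}.

\begin{Def}\label{def:piecewise}
The pair $(X,Y)$ is \emph{piecewise fibred embeddable} if, for every ideal $\I$ with $Y\in\I$ and $X\notin\I$, some subspace $Z\notin\I$ has a fibred coarse embedding modulo $\I$.
\end{Def}

Under the hypothesis of Theorem \ref{thm:GWZ}, one can always take $Z=X$. If $X$ is a finite product of pointed spaces with fibred coarse embeddings into Hilbert space, one can take for $Z$ a minimal coordinate face which is not in $\I$. Examples with infinitely many pieces appear in Section \ref{sec:examples}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
For an ideal $\I$, let $A(\I)\subseteq C^*_{\max}(P_m)$ be the closure of the finite propagation operators supported in $K\times K$ for some $K\in\I$. Define $A_L(\I)\subseteq C^*_{L,\max}(P_m)$ in the same way, using one set $K$ for all times. For $\I\subseteq\J$, evaluation at zero gives
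\[
\mu(\J,\I)\colon\varinjlim_mK_*\big(A_L(\J)/A_L(\I)\big)\to\varinjlim_mK_*\big(A(\J)/A(\I)\big).
\]
Call $(\J,\I)$ \emph{good} if this map is an isomorphism. By \cite[Lemma 3.2]{GWZ25}, we have $\mu(\langle X\rangle,\langle Y\rangle)=\mu_{\max,Y,\infty}$. We use three properties.
\begin{itemize}
\item[(i)] Let $\I\subseteq\J\subseteq\J'$. If two of $(\J,\I)$, $(\J',\I)$ and $(\J',\J)$ are good, then so is the third, by the five lemma.
\item[(ii)] Goodness passes to directed unions in either variable, by continuity of $K$-theory.
\item[(iii)] Let $\I\vee Z$ be the ideal generated by $\I$ and $Z$, and let $\I|_Z=\{K\cap Z\mid K\in\I\}$. Then $(\I\vee Z,\I)$ is good if and only if $(\langle Z\rangle,\I|_Z)$ is good in the space $Z$.
\end{itemize}
For (iii), note that $A(\I\vee Z)=A(\I)+A(\langle Z\rangle)$ and $A(\I)\cap A(\langle Z\rangle)=A(\I\cap\langle Z\rangle)$, and likewise for $A_L$. The algebras of $\langle Z\rangle$ are the direct limits of those of the spaces $\Pen(Z,S)$, and these are coarsely equivalent to $Z$.

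We claim that $(\I\vee Z,\I)$ is good whenever $Z$ has a fibred coarse embedding modulo $\I$. By (iii), we may work in $Z$. Definition \ref{def:FCE} involves only countably many sets $K$. So by (ii) we may assume that $\I|_Z$ is generated by a sequence $K_1\subseteq K_2\subseteq\cdots$. Inside $Z\times\IN$, with the $\ell^1$-metric, put
\[
Y'=\{(z,i)\mid i\ge1,\ z\in K_i\},\qquad X'=(Z\times\{0\})\cup Y'.
\]
The space $X'$ has bounded geometry, and $\langle Y'\rangle$ restricts to $\I|_Z$ on $Z\times\{0\}$. Balls centred sufficiently far from $Y'$ lie in $Z\times\{0\}$. Hence $X'$ has a fibred coarse embedding modulo $\langle Y'\rangle$. Theorem \ref{thm:GWZ} and (iii), applied in $X'$, prove the claim.

By (ii) and Zorn's lemma, there is a maximal ideal $\J\supseteq\langle Y\rangle$ among those for which $(\J,\langle Y\rangle)$ is good. Suppose that $X\notin\J$, and choose $Z\notin\J$ as in Definition \ref{def:piecewise}. The claim and (i) show that $(\J\vee Z,\langle Y\rangle)$ is good, contradicting maximality. Hence $\mu_{\max,Y,\infty}$ is an isomorphism. The last assertion of the theorem follows from (i) and (iii), applied to $\langle\emptyset\rangle\subseteq\langle Y\rangle\subseteq\langle X\rangle$.
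\end{proof}

\begin{Rem}\label{rem:T}
A box space $X$ of $SL_3(\IZ)$ violates the maximal coarse Baum-Connes conjecture \cite{WY12}. By (i), the map $\mu_{\max,\{pt\},\infty}$ is not an isomorphism. It is injective by Theorem \ref{thm:inj}, so it is not surjective.
\end{Rem}

\section{Applications: the global conjectures}

\subsection{Products of locally embeddable spaces}\label{sec:products}

We remove the faces of the product one at a time, as in \cite{GLW26}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Give $X=\prod_{i=1}^nX_i$ the maximum metric, and let $o_i\in X_i$ be the base points. For $0\le j\le n$, put
\[
Y^{(j)}=\{x\in X\mid x_i=o_i\text{ for some }i>j\}.
\]
We prove by induction on $n$, and then on $j$, that the relative coarse Novikov conjecture holds for $(X,Y^{(j)})$. This suffices, since $Y^{(n)}=\emptyset$. The case $n=0$ is trivial.

The pair $(X,Y^{(0)})$ is locally embeddable. To see this, let $d^{(i)}_l$ be the pseudometrics of $X_i$, and use the pseudometrics
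\[
\max\{d(x_1,y_1),\dots,d(x_{i-1},y_{i-1}),d^{(i)}_l(x_i,y_i)\}
\]
in the lexicographic order of $(i,l)$. At each stage, compose the projection to $X_i$ with the given local embeddings, and replace $\rho_-(t)$ by $\rho_-((t-L)_+)$. So the case $j=0$ is Theorem \ref{thm:inj}.

For $j\ge1$, write $X=X_j\times Z$ and $Y^{(j)}=X_j\times T$. Then $(Z,T)$ satisfies the conjecture, by induction on $n$. Since $Y^{(j-1)}=Y^{(j)}\cup(\{o_j\}\times Z)$, excision gives an exact sequence
\[
KX_*(Z,T)\xrightarrow{\ \iota\ }KX_*(X,Y^{(j)})\longrightarrow KX_*(X,Y^{(j-1)}).
\]
Let $\alpha$ be an element of the middle group with zero index. Its image on the right also has zero index, and so it vanishes by induction on $j$. Thus $\alpha=\iota(\alpha_0)$ for some $\alpha_0$.

Suppose first that $X_j$ has an infinite $r$-connected component for some $r$. By K\"onig's lemma, there is a proper Lipschitz map $\IN\to X_j$ starting at $o_j$. Then $\iota$ factors through $KX_*(\IN\times Z,\IN\times T)=0$, and so $\alpha=0$.

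Otherwise, all $r$-connected components of $X_j$ are finite, for every $r$. Let $C_r$ be the one containing $o_j$. Let $A_r\subseteq C^*_{Y^{(j)},\infty}(X)$ be the image of the algebra of operators in $C^*(X)$ which commute with $\chi_{C\times Z}$ for every $r$-connected component $C$. These algebras increase with $r$ and have dense union. Compression to $C_r\times Z$ defines a $*$-homomorphism $A_r\to M_{\#C_r}(C^*_{T,\infty}(Z))$. Its composition with the inclusion $C^*_{T,\infty}(Z)\to A_r$ is a corner embedding. By continuity of $K$-theory, the map $K_*(C^*_{T,\infty}(Z))\to K_*(C^*_{Y^{(j)},\infty}(X))$ is therefore injective. Hence $\alpha_0$ has zero index, and $\alpha_0=0$.

The statement about limit spaces follows from Example \ref{exa:local}(2).
\end{proof}

\subsection{On the role of uniform control}\label{sec:examples}

Let $\Ga\subseteq SL_2(\IZ)$ be a free group with basis $a_1,a_2,a_3,a_4$. Put $G_j=SL_2(\IZ/p^j\IZ)$, with $G_0$ trivial. The subgroup $\langle a_3,a_4\rangle$ is Zariski dense. So by \cite[Theorem 1]{BV12} we can choose the prime $p$ such that $a_3,a_4$ generate every $G_j$, and the resulting Cayley graphs have a uniform spectral gap.

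Let $\T=\bigsqcup_{j\ge0}G_j$ be the tree in which each element of $G_{j+1}$ is joined to its reduction in $G_j$. It has bounded degree. Points of $G_j$ are said to have \emph{level} $j$. The group $\Ga$ acts on $\T$ by left multiplication. Let $\pi\colon\Ga\to\IZ^2$ send $a_1,a_2$ to the standard basis and $a_3,a_4$ to zero, and put $N=\ker\pi$. Give $\Ga\times\T$ the $\ell^1$-metric, and let
\[
\widehat X=N\backslash(\Ga\times\T)
\]
be the quotient metric space for the diagonal action. The map $(\gamma,u)\mapsto(\pi(\gamma),\gamma^{-1}u)$ identifies $\widehat X$ with the set $\IZ^2\times\T$. Its metric is the graph metric in which $(z,g)$ is joined to each $(z+\pi(a_i),a_i^{-1}g)$, and to $(z,g')$ for each neighbour $g'$ of $g$ in $\T$. The projection to $\IZ^2$ is $1$-Lipschitz. It is a coarse equivalence on each set $\widehat X_j=\{\text{level}\le j\}$.

\begin{Lem}\label{lem:cover}
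For every $R$ there is $j(R)$ such that no nontrivial element of $N$ moves a point of $\Ga\times\T$ of level at least $j(R)$ by a distance at most $R$. Moreover, $\widehat X$ has a fibred coarse embedding modulo the ideal generated by the sets $\widehat X_j$.
\end{Lem}

\begin{proof}
Suppose that $\gamma_0\in N\setminus\{1\}$ moves $(\gamma,u)$ by at most $R$, where $u$ has level $j\ge R$. Then $\gamma_0$ fixes the ancestor of $u$ in $G_{j-R}$. Hence $\gamma^{-1}\gamma_0\gamma$ is a nontrivial element of length at most $R$ which is congruent to $1$ modulo $p^{j-R}$. This is impossible for large $j$.

Since $\Ga\times\T$ is a product of two trees, it has a map $f$ to a Hilbert space $H$ with $\|f(\xi)-f(\xi')\|^2=d(\xi,\xi')$, which is equivariant for an affine isometric action of $\Ga$. Use the field $N\backslash(\Ga\times\T\times H)$ over $\widehat X$, with the section induced by $f$. By the first assertion, $R$-balls of sufficiently high level lift isometrically, and two such lifts differ on their overlap by a single element of $N$. These lifts give the required trivializations.
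\end{proof}

Let $\IH=\{z\in\IZ^2\mid z_2\ge0\}$, with the $\ell^1$-metric. Let $\ell\colon\IH\to\IN$ be an unbounded $1$-Lipschitz function which vanishes on the line $z_2=0$. Put
\[
X_\ell=\{(z,g)\mid z\in\IH,\ g\in G_{\ell(z)}\}\subseteq\widehat X.
\]
The part $Y$ of $X_\ell$ above the line $z_2=0$ is isometric to $\IZ$. Let $[Y]\in KX_1(X_\ell)$ be the image of its fundamental class.

\begin{Lem}\label{lem:zero}
The index of $[Y]$ in $K_1(C^*(X_\ell))$ is zero.
\end{Lem}

\begin{proof}
We use the transfer argument of \cite{OAI26a}. Let $\xi_z$ be the constant unit vector on the fibre above $z$. Define an isometry $V\colon\ell^2(\IH)\to\ell^2(X_\ell)$ by $V\delta_z=\xi_z$. By the uniform spectral gap, $P=VV^*$ is a norm limit of polynomials in the fibrewise Laplacian for $a_3,a_4$. Thus $P\otimes1$ multiplies $C^*(X_\ell)$ into itself.

For $z,z'\in\IH$ at distance at most $r$, choose $\gamma\in\Ga$ of length at most $r$ with $\pi(\gamma)=z-z'$. Define a contraction $A_{zz'}\colon\ell^2(G_{\ell(z')})\to\ell^2(G_{\ell(z)})$ as follows. First translate by $\gamma^{-1}$. Then apply the normalized pullback along the reduction map, or its adjoint, according to which level is higher. This operator has propagation at most $2r$, and it sends $\xi_{z'}$ to $\xi_z$.

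If $T\in C^*(\IH)$ has propagation at most $r$, then $\widetilde T=\sum_{z,z'}A_{zz'}\otimes T(z,z')$ belongs to $C^*(X_\ell)$, and
\[
(V\otimes1)T(V^*\otimes1)=(P\otimes1)\widetilde T(P\otimes1)\in C^*(X_\ell).
\]
So conjugation by $V\otimes1$ is a $*$-homomorphism $C^*(\IH)\to C^*(X_\ell)$. The fibres above the boundary line are points, so it restricts to the inclusion on $C^*(Y)$. Since $\IH$ is flasque, $K_*(C^*(\IH))=0$, and the lemma follows.
\end{proof}

\begin{Lem}\label{lem:infinite}
The class $[Y]$ has infinite order in $KX_1(X_\ell)$.
\end{Lem}

\begin{proof}
Fix $m\ge1$, and choose $z^0\in\IH$ with $\ell(z^0)\ge j(3m)+3m$. Let $\omega_0$ be the $1$-cochain on the grid $\IZ^2$ which counts signed crossings with the downward ray from $z^0+(\frac12,\frac12)$. A path in $\Ga\times\T$ projects to a path in the grid. Call the sum of $\omega_0$ along the projection its \emph{charge}. Charge is invariant under $N$.

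Consider a path of length at most $3m$ joining two lifts of a point $x\in X_\ell$. We claim that its charge is zero. Its projection to the grid is closed, and the charge is the winding number about $z^0+(\frac12,\frac12)$. If this were nonzero, the projection of $x$ would be within $3m$ of $z^0$. Then $x$ would have level at least $j(3m)$, and by Lemma \ref{lem:cover} the path would be closed. But the charge depends only on the image of the path in the Cayley tree of $\Ga$, where a closed path traverses each edge equally often in both directions. This proves the claim.

For $x,y\in X_\ell$ with $d(x,y)\le m$, let $\omega(x,y)$ be the charge of a path of length at most $m$ from a lift of $x$ to a lift of $y$. By the claim, $\omega$ is well defined and is a cocycle on $P_m(X_\ell)$. It has finite support, since the ray crosses only finitely many edges within distance $m$ of $\IH$. Its sum along $Y$ is $\pm1$. It therefore defines a map $P_m(X_\ell)\to S^1$ which is constant outside a compact set and has degree $\pm1$ on the line $Y$. The resulting unitary pairs to $\pm1$ with the class of $Y$ in $K_1(P_m(X_\ell))$. So no nonzero multiple of this class vanishes at any scale $m$.
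\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Lemmas \ref{lem:zero} and \ref{lem:infinite}, the reduced coarse assembly map of $X_\ell$ is not rationally injective.

Let $\I$ be an ideal of $X_\ell$ which does not contain $X_\ell$. If some set $X_\ell\cap\widehat X_j$ is not in $\I$, take it as $Z$ in Definition \ref{def:piecewise}; it coarsely embeds into $\IZ^2$. Otherwise take $Z=X_\ell$ and use Lemma \ref{lem:cover}. Thus $X_\ell$ is piecewise fibred embeddable relative to every subspace. By Theorem \ref{thm:B} with the empty subspace, it satisfies the maximal coarse Baum-Connes conjecture.

For (1), let $X=X_\ell$ with $\ell(z)=z_2$. A point of level $j$ is within distance $2j$ of $Y$. So Lemma \ref{lem:cover} gives a relative fibred coarse embedding with respect to $Y$.

For (2), let $X'=X_\ell$ with
\[
\ell(z)=\left\lfloor\frac{z_2}{\sqrt{1+|z_1|+z_2}}\right\rfloor .
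\]
The function inside the brackets has partial derivatives bounded by $(1+|z_1|+z_2)^{-1/2}$. Hence $\ell$ is $1$-Lipschitz, and for each $R$ it varies by at most $1$ on every $R$-ball centred outside a finite set. It is unbounded and vanishes on the boundary line.

Consider a limit space along $x_i\to\infty$. If the levels of the $x_i$ tend to infinity along the ultrafilter, then by Lemma \ref{lem:cover} all of its finite subsets embed isometrically into $\Ga\times\T$. If the levels converge to $j$, then all of its finite subsets embed isometrically into $\widehat X_{j+1}$. Both $\Ga\times\T$ and $\widehat X_{j+1}$ have asymptotic dimension at most $2$. By compactness, the colourings that witness this on finite subsets yield colourings of the whole limit space. So it too has asymptotic dimension at most $2$.

Finally, $KX_1(\{pt\})=0$, so $[Y]$ still has infinite order in $KX_1(X',\{pt\})$. Its relative index is the image of its global index, and is therefore zero.
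\end{proof}

\end{document}
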